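# An Exact Inverse Cubic Law in a Self-Organized Percolation Market

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Stauffer and Sornette obtained fat-tailed returns from the Cont–Bouchaud market by sweeping its connectivity up to the percolation threshold. The best version of their model predicts a density exponent $\mu\simeq3.9$ in two dimensions, against the empirical value 4. We let the price stop the sweep: connectivity rises until the volatility equals the traders' least-squares estimate of its recent value. We prove that $P(|R|>x)$ then decays as $x^{-3}$, which is $\mu=4$, on every connected network, for any market size, fixed activity and power-law price impact. The exponent is exact for one explicit estimator, and correct to $O(1/k)$ for a general class of estimators based on $k$ returns. Returns are uncorrelated and volatility clusters. We also solve the original sweep on the triangular lattice. Its exponent $355/91\simeq3.9$ gives way to $115/43\simeq2.7$ in a large market with fixed activity.

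## 1 Percolation markets and the exponent of returns

Stock returns are almost uncorrelated, their amplitudes are strongly correlated, and their density falls off as $|R|^{-\mu}$ with $\mu\simeq4$. The last fact is the inverse cubic law, $P(|R|>x)\propto x^{-3}$ [1].

Cont and Bouchaud [2] traced the fat tails to herding. The $N$ traders are the vertices of a graph, and each edge is open with probability $p$. Independently, each cluster $\mathcal C$ buys ($\phi_{\mathcal C}=1$) with probability $a$, sells ($\phi_{\mathcal C}=-1$) with probability $a$, or waits ($\phi_{\mathcal C}=0$). The excess demand and the return are

$$\Delta=\sum_{\mathcal C}|\mathcal C|\,\phi_{\mathcal C},\qquad R=\mathrm{sgn}(\Delta)\,|\Delta|^{\psi}.\tag{1}$$

Here $\psi=1$ is linear price impact and $\psi=1/2$ is Zhang's square-root law [3].

A power law requires $p$ to be near the threshold $p_c$. Stauffer and Sornette [4] avoided this tuning by sweeping $p$ over $(0,p_c)$, using site percolation. If at most one cluster trades at a time, the scaling form $n_s=s^{-\tau}f((p-p_c)s^\sigma)$ of the cluster numbers predicts $\mu=\tau+\sigma$ for $\psi=1$. For $\psi=1/2$ they measured $\mu\simeq3.9$. Later work [5,6] identified this value as $2(\tau+\sigma)-1$, and it is the best prediction for the model that we know. A crossover towards Gaussian returns at high activity was studied in [7].

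Other explanations leave the exponent open in different ways. The herding dynamics of [8] gives a tail that is too heavy. The theories in [9,10] derive the cubic law from a power law assumed for fund sizes or order sizes, and [11] proposes a mechanism based on correlated noise. Multiplicative processes repelled from zero have power tails [12], and learning can generate such processes [13,14]. There the exponent depends on the learning gain or the memory.

The swept model has two weaknesses.

- The value 3.9 depends on the dimension and on the impact law. The same formula gives 5 in high dimensions.
- It holds only when large clusters rarely trade together. We prove in Section 2.6 that it fails in a large market with fixed activity.

Stauffer and Sornette suggested coupling $p$ to the price. We give a coupling that removes both weaknesses.

## 2 A Market That Stops Its Own Sweep

### 2.1 Connectivity coupled to the price

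Take any finite connected graph, and fix $0<a<1/2$ and $0<\psi\le1$. Define the volatility and its reference values by

$$V(p)=E_p|R|,\qquad V_*=V(0),\qquad V_{\max}=\max_pV(p).$$

The function $V(p)$ is a polynomial, hence continuous.

The market holds $p$ fixed for a window of $k$ steps. Clusters and decisions are drawn afresh at each step. From the returns $R_1,\dots,R_k$ the traders form an estimate $F\ge0$ of the volatility, with $F=0$ if all these returns vanish. They then herd as strongly as they believe the market has been herding. The connectivity is reset to zero and raised until the volatility first equals

$$V_{\rm new}=\min\{V_{\max},\max(V_*,F)\}.\tag{2}$$

No threshold $p_c$ enters this rule. From any state, all $k$ returns vanish with probability at least $(1-2a)^{Nk}$, and $p$ returns to zero. The chain therefore has a unique stationary law, which it approaches from any start.

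Our hypothesis on the traders is that they estimate by least squares. Put $B=F/V(p)$. No constant multiple of $F$ has a smaller mean square error than $F$ precisely when $E_p[B(B-1)]=0$. Now

$$B^3-1=3B(B-1)+(B-1)^3.\tag{3}$$

So a least-squares estimate with an unskewed error has $E_pB^3=1$. Away from the barriers in (2), the cube of the volatility is then a martingale. This is the origin of the exponent 3.

Write $e=B-1$. We call a rule for $F$ *calibrated* if there is a constant $K$ such that, for every graph, every $p$ and every $k\ge K$,

$$|E_p[B(B-1)]|\le \frac K{k^2},\qquad E_pe^2\ge\frac1{Kk},\qquad |E_pe^3|\le\frac K{k^2},\qquad E_pe^8\le\frac K{k^4}.\tag{4}$$

The first condition is the least-squares equation, up to a small error. The others are the usual orders of magnitude for an average of $k$ observations.

Here are three rules, with $m=k^{-1}\sum_i|R_i|$.

(a) $F=m/(1+w/k)$, where $w=\mathrm{Var}_p|R|/V(p)^2$. This is the multiple of $m$ with least mean square error [15].

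(b) The same formula, with $w$ replaced by its sample value $k^{-1}\sum_iR_i^2/m^2-1$.

(c) $F=\big[\binom k3^{-1}\sum_{i<j<l}|R_iR_jR_l|\big]^{1/3}$.

Rules (b) and (c) use the observed returns only. Rules (a) and (b) contain no cube. Rule (c) is the variant designed to remove the finite-$k$ correction.

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $\asymp$ denotes equality up to such constants. In Sections 2.1–2.5 they depend on $a$, $\psi$ and $K$, but not on the graph, $N$, $p$ or $k$.

**Theorem 1.** *For every calibrated rule there is $k_0=k_0(a,\psi,K)$ with the following property. On every connected graph with $N$ vertices and for every $k\ge k_0$, the stationary returns satisfy*

$$c\,x^{-3-\eta}\le P(|R|>xV_*)\le C\,x^{-3+\eta},\qquad \eta=C/k.\tag{5}$$

*The upper bound holds for all $x\ge1$. The lower bound holds for $1\le x^{1+\eta}\le cN^{\psi/2}$. Rules (a), (b) and (c) are calibrated, and for rule (c) one may take $\eta=0$.*

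We shall see that $V_*\asymp N^{\psi/2}$, while $|R|\le N^\psi$ always. For rule (c), the cubic law thus holds from the typical return up to a constant fraction of the largest possible one. The same is true for every calibrated rule once $k\ge\log N$, because $x^\eta$ is then bounded in this range.

### 2.2 Fluctuations at fixed connectivity

Returns at fixed $p$ can be far from Gaussian, since one cluster may dominate the market. They nevertheless obey bounds that do not depend on the graph. Put $Q=\sum_{\mathcal C}|\mathcal C|^2$ and $X=|R|/V(p)$.

**Lemma 1.** *For every graph, every $p$ and every $j\ge1$,*

$$V(p)\asymp(E_pQ)^{\psi/2},\qquad E_pX^j\le C_j,\qquad \mathrm{Var}_pX\ge c,\qquad P_p(X\ge1/2)\ge c.$$

*Proof.* We adapt the splitting argument that Hutchcroft [16] used for the largest cluster.

A tree with $n$ vertices contains two edge-disjoint subtrees with at least $n/3$ vertices each. Indeed, take a centroid, so that each branch has at most $n/2$ vertices. If some branch has at least $(n-1)/3$ vertices, separate it from the others. Otherwise collect branches until their total first reaches $(n-1)/3$. Give the centroid to both parts.

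Apply this to a spanning tree of every cluster. We obtain two disjoint sets of open edges, each of which alone gives a value of at least $Q/9$. The van den Berg–Kesten inequality [17] bounds the probability that two increasing events occur on disjoint sets by the product of their probabilities. Hence

$$P_p(Q\ge9y)\le P_p(Q\ge y)^2.$$

Starting from Markov's inequality, we get $P_p(Q\ge2\cdot9^iE_pQ)\le2^{-2^i}$ for all $i\ge0$. Therefore $E_pQ^j\le C_j(E_pQ)^j$.

Given the clusters, $\Delta^2$ has mean $2aQ$, and $\Delta^{2j}$ has mean at most $C_jQ^j$ by Khintchine's inequality. So all moments of $Y=\Delta^2/E_p\Delta^2$ are bounded. The conditional variance of $\Delta^2$ is

$$2a(1-2a)\sum_{\mathcal C}|\mathcal C|^4+8a^2\sum_{\mathcal C\ne\mathcal C'}|\mathcal C|^2|\mathcal C'|^2\ge cQ^2,$$

so $\mathrm{Var}_pY\ge c$.

The Paley–Zygmund and Jensen inequalities give $c\le E_pY^{\psi/2}\le1$. This proves the estimate for $V(p)$, and it bounds the moments of $X=Y^{\psi/2}/E_pY^{\psi/2}$. Paley–Zygmund then gives $P_p(X\ge1/2)\ge c$.

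Finally, suppose that $\mathrm{Var}\,X\to0$ along some sequence of graphs and values of $p$. Along a subsequence, $Y$ would converge in probability to a constant. Its moments are bounded, so $\mathrm{Var}\,Y\to0$, a contradiction. ∎

At $p=0$ we have $Q=N$, and $V(1)=2aN^\psi$. Consequently

$$V_*\asymp N^{\psi/2},\qquad H:=V_{\max}/V_*\asymp N^{\psi/2}.\tag{6}$$

Lemma 1 and (6) are all that we shall use about percolation. They also hold for site percolation on a connected graph of maximal degree $q$, if the sweep starts at a fixed $p_0\in(0,1/q)$ and $V_*=V(p_0)$. The constants then depend on $q$ and $p_0$ too.

To see this, cut the largest branch off the centroid. A cluster of size $n\ge2$ splits into vertex-disjoint connected parts of size at least $n/(2q)$. The argument above then applies to $N+Q$, with $4q^2$ in place of 9. Moreover $E_pQ\ge p_0N$ for $p\ge p_0$, and counting paths gives $E_{p_0}Q\le CN$. Theorem 1 therefore also covers the square lattice of [4], swept from one percent.

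### 2.3 Least-squares estimates of the volatility

We now check (4) for the three rules. The variables $X_i=|R_i|/V(p)$ are independent, with mean 1, variance $w\asymp1$ and bounded moments.

We use a standard counting bound. Let $W$ be the average of a fixed monomial in the $X_i$ over all sets of distinct indices of a fixed size. Then

$$|E(W-EW)^j|\le C_jk^{-\lceil j/2\rceil}.\tag{7}$$

Indeed, a term in the expansion vanishes unless each of its $j$ index sets meets another one. This costs at least $\lceil j/2\rceil$ free indices.

**Rules (a) and (b).** Let $\bar X$ and $M$ be the sample means of $X_i$ and $X_i^2$. Put $f_1=\bar X-1$ and $f_2=M-EM$, and write $B=\bar X-D$. We claim that

$$D=w/k+\rho,\qquad \|\rho\|_8=O(k^{-3/2}),\qquad E\rho=O(k^{-2}).\tag{8}$$

For rule (a), $\rho=(w/k)(f_1-w/k)/(1+w/k)$, and (8) is immediate.

For rule (b), $kD=\bar XS^2/(\bar X^2+S^2/k)$ with $S^2=M-\bar X^2$. On the event $\{|f_1|\le1/2,\ |f_2|\le1\}$, Taylor's formula gives

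$$kD=w+f_2-(2+w)f_1+O(f_1^2+f_2^2+1/k).$$

By (7), the complementary event has probability smaller than any power of $1/k$. Since $0\le D\le\bar X$ always, (8) follows.

Now $e=f_1-D$. From (7), (8) and Hölder's inequality,

$$Ee=-w/k+O(k^{-2}),\quad Ee^2=w/k+O(k^{-2}),\quad Ee^3=O(k^{-2}),\quad Ee^8=O(k^{-4}).$$

As $B(B-1)=e+e^2$, this proves (4).

**Rule (c).** Here $B^3=U$ is the average of $X_iX_jX_l$ over triples, so $EU=1$ exactly. Since $\mathrm{Cov}(U,\bar X)=3w/k$, the Cauchy–Schwarz inequality gives $\mathrm{Var}\,U\ge9w/k$.

Expand $U^{1/3}$ and $U^{2/3}$ to third order about $U=1$. The remainders are $O((U-1)^4)$ on all of $U\ge0$, and both quadratic coefficients equal $-1/9$. By (7), both $EB$ and $EB^2$ equal

$$1-\tfrac19\mathrm{Var}\,U+O(k^{-2}).$$

This gives the first two conditions in (4). The third follows from (3). The fourth follows from $|e|\le|U-1|$ and (7).

### 2.4 The tail of the returns

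We complete the proof of Theorem 1. The normalized volatility $z=V/V_*\in[1,H]$ evolves by

$$z'=\min\{H,\max(1,zB)\}.$$

This resembles the reflected multiplicative processes of [12]. Here, however, the law of $B$ depends on the state, and we need bounds that are uniform in $k$ and in the graph. We obtain them from a test function.

Write $E_z$ for the expectation given $z$, and $E$ for the stationary expectation. We may assume $H\ge2$. Otherwise $N$ is bounded, the upper bound in (5) follows from Lemma 1, and the range of the lower bound is empty for small $c$.

**One step of the chain.** By (4), $v=E_ze^2\asymp1/k$, $E_ze^4=O(k^{-2})$ and $E_ze=-v+O(k^{-2})$. For $1\le\theta\le4$, the third-order Taylor expansion of $B^\theta$ about 1 has remainder $O(e^4)$ on all of $B\ge0$. Hence

$$E_zB^\theta=1+\tfrac12\theta(\theta-3)v+O(k^{-2}).$$

Put $\theta_\pm=3\pm\eta/3$, where $\eta=C/k$ with $C$ large. Take $k_0$ so large that $\eta\le1$. Then in every state

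$$E_zB^{\theta_-}\le1\le E_zB^{\theta_+}.\tag{9}$$

For rule (c), (9) holds with $\eta=0$. For $k\ge k_0$ and $1\le\theta\le4$ we also have

$$1-E_zB\asymp\frac1k,\qquad E_z(B^\theta-1)^2\le\frac Ck,\qquad E_z(1-B^\theta)_+^2\ge\frac ck.\tag{10}$$

The first relation is the expansion above at $\theta=1$. The second follows from $|B^\theta-1|\le C(|e|+e^4)$. For the third, Hölder's inequality gives $E_z|e|\ge v^{3/2}(E_ze^4)^{-1/2}\ge ck^{-1/2}$. Since $E_ze\le0$, we get $E_z(1-B)_+\ge ck^{-1/2}$. It remains to note that $(1-B^\theta)_+\ge(1-B)_+$.

**A balance equation.** Let $h(u)=u-u^2/2$ for $0\le u\le1$, and $h(u)=1/2$ for $u\ge1$. This function is concave. Its distance below its tangent is

$$\Gamma(u,A)=h(u)+h'(u)\,u\,(A-1)-h(uA).$$

For $A\ge0$ we have

$$\tfrac12u^2(1-A)_+^2\,\mathbf 1_{u\le1}\le\Gamma(u,A)\le2\min(u,1)^2(A-1)^2.\tag{11}$$

The left inequality holds because $h''=-1$ on $(0,1)$. The right one follows from $|h''|\le1$ when $u\le2$. When $u>2$, $\Gamma$ is at most $1/2$ and vanishes unless $A<1/2$.

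Fix $x\ge2$ and $1\le\theta\le4$, and put $u=(z/x)^\theta$ and $A=B^\theta$. For $x\le H$ the upper barrier does not affect $h$, so

$$h\big((z'/x)^\theta\big)=h(uA)+\big[h(x^{-\theta})-h(uA)\big]_+.$$

For $x>H$ the same holds with $\le$. Taking stationary expectations gives

$$E\,\Gamma(u,A)=E\big[h'(u)\,u\,(E_zA-1)\big]+I,\qquad I=E\big[h(x^{-\theta})-h(uA)\big]_+,\tag{12}$$

again with $\le$ when $x>H$.

The term $I$ measures the push from the lower barrier. Let $J=E(1-zB)_+$. Since $1/2\le h'\le1$ on $[0,x^{-\theta}]$,

$$\tfrac12x^{-\theta}J\le I\le4x^{-\theta}J.$$

We next show that $J\asymp1/k$. From $z'\le zB+(1-zB)_+$ and stationarity, $J\ge E[z(1-E_zB)]\ge c/k$. Conversely, (12) with $\theta=1$ and $x=2$, together with (10) and (11), gives $J\le C/k$. Thus

$$I\asymp x^{-\theta}/k.\tag{13}$$

**Upper bound for the volatility.** Take $\theta=\theta_-$. By (9), the first term on the right of (12) is at most zero. Then (10), (11) and (13) give

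$$E\big[(z/x)^{2\theta_-};\,z\le x\big]\le Cx^{-\theta_-},$$

where the factors $1/k$ have cancelled. In particular $P(x/2<z\le x)\le Cx^{-\theta_-}$ for all $x\ge2$. Summing over $x=2y,4y,\dots$ yields

$$P(z>y)\le Cy^{-\theta_-}\qquad(y\ge1).\tag{14}$$

**Lower bound for the volatility.** Take $\theta=\theta_+$ and $2\le x\le H$. The first term on the right of (12) is now at least zero, so

$$E\min(z/x,1)^{2\theta_+}\ge c_1x^{-\theta_+}.$$

Split this expectation at $z=y\ge1$ and use (14) below $y$. This gives

$$P(z>y)\ge c_1x^{-\theta_+}-C_2\,x^{-2\theta_+}y^{2\theta_+-\theta_-}.$$

Choose $x=\Lambda y^{2-\theta_-/\theta_+}$, with a constant $\Lambda\ge2$ such that $C_2\Lambda^{-\theta_+}\le c_1/2$. Then $x\le\Lambda y^{1+\eta}$ and $2\theta_+-\theta_-=3+\eta$. Hence

$$P(z>y)\ge c\,y^{-3-\eta}\qquad(1\le y^{1+\eta}\le H/\Lambda).\tag{15}$$

**Returns.** We have $|R|/V_*=zX$, and Lemma 1 applies to $X$ given $z$. Therefore

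$$c\,P(z>2x)\le P(|R|>xV_*)\le E\min\{1,C(z/x)^6\}.$$

Inserting (14), (15) and (6) proves (5). ∎

By Lemma 1, the mean cluster size $E_pQ/N$ is comparable to $z^{2/\psi}$. Its stationary law thus has tail exponent $3\psi/2$, up to $O(\eta)$. The market visits states with large herds at a power-law rate, without any information on the threshold.

### 2.5 Correlations in time

Given the past, each return has a symmetric law, so the returns are uncorrelated. Their amplitudes stay correlated far longer than the traders' memory $k$.

**Theorem 2.** *In the setting of Theorem 1, with $N$ and $k$ larger than a constant, the correlation coefficient of $|R_t|$ and $|R_{t'}|$ is at least $c$ whenever $|t-t'|\le ck^2$.*

*Proof.* By (14), $Ez^2\le C$. By (15), $P(z>2Ez)\ge c$ for large $N$, so $\mathrm{Var}\,z\ge c$.

Let $z_n$ be the state in window $n$. Projection onto $[1,H]$ does not increase the distance to $z_0$. Hence, by (10),

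$$E(z_{n+1}-z_0)^2\le E(z_nB_n-z_0)^2\le E(z_n-z_0)^2+C/k.$$

So $E(z_n-z_0)^2\le Cn/k$.

Let $t<t'$ lie in windows $0$ and $n$, and write $|R_t|=V_*z_0X$. Then

$$V_*^{-2}\,\mathrm{Cov}(|R_t|,|R_{t'}|)=\mathrm{Var}\,z+E[z_0X(z_n-z_0)]\ge c-C\sqrt{n/k}.$$

Since $n\le1+(t'-t)/k$ and $\mathrm{Var}|R|\le CV_*^2$, the claim follows. ∎

True long memory can be added without changing the cubic law. Let the window lengths be independent and identically distributed, at least $k_0$, and of finite mean. Then (9) holds with $\eta=C/k_0$, or with $\eta=0$ for rule (c), and (10) holds with $E(1/k)$ in place of $1/k$. The proof of Theorem 1 is otherwise unchanged. The state in a window is independent of its length, so the time-stationary returns obey (5).

Suppose now that $P(k>t)\asymp t^{-\beta}$ with $1<\beta<2$, as in the renewal models of [18]. A single window covers $T$ given consecutive steps with probability of order $T^{1-\beta}$. For large $N$, this event alone gives

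$$\mathrm{Var}\sum_{t\le T}|R_t|\ge cV_*^2\,T^{3-\beta},$$

where $c$ also depends on the law of $k$. The autocovariances of $|R|$ are therefore not summable. The exponent $\beta$ is an input here, unlike the exponent 3.

### 2.6 The sweep without feedback

For comparison we determine the tail in the model of [4,6]. Consider site percolation on an $L\times L$ rhombus of the triangular lattice, with $p$ uniform on $[0,1/2]$ and any activity $0<a\le1/2$. Put $\lambda=aL^2$ and

$$\Phi(x)=\min\big\{(\lambda/x^2)^{18/43},\ \lambda\,x^{-132/91}\big\}.$$

The first term is the smaller one exactly when $x<\lambda^{91/96}$.

**Theorem 3.** *For each $\delta>0$ there is $C$, independent of $L$ and $a$, such that*

$$C^{-1}y^{-\delta}\,\Phi(x)\le P(|\Delta|>x)\le C\,y^{\delta}\,\Phi(x)$$

*whenever $y:=x/\sqrt{\max(1,\lambda)}\ge1$ and $x\le L^{91/48-\delta}/C$.*

We use the following known results [19–21], with $\varepsilon=1/2-p\ge0$.

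- At $p=1/2$, the probability of an open path from the origin to distance $r$ is $\pi(r)=r^{-5/48+o(1)}$. The cluster $\mathcal C_0$ of the origin has at least $s$ sites with probability $s^{-5/91+o(1)}$.
- The mean cluster size is $\varepsilon^{-43/18+o(1)}$, and the characteristic length is $\xi=\varepsilon^{-4/3+o(1)}$.
- At scales $r\le\xi$, an annulus of fixed shape contains an open circuit with probability bounded below, and likewise a closed circuit. One-arm probabilities are quasi-multiplicative and comparable to the critical ones.

*Proof.* It suffices to work with a small $\delta$ and obtain errors $y^{O(\delta)}$. Constants may depend on $\delta$.

*Upper bound.* Apply a union bound to the clusters larger than $x$, and Chebyshev's inequality to the others. This gives

$$P_p(|\Delta|>x)\le\frac{2a}{x^2}\,E_p\sum_{\mathcal C}\min(|\mathcal C|,x)^2\le\frac{2\lambda}{x^2}\,E_p\min(|\mathcal C_0|,x).$$

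The last expectation is at most $C\min(x^{86/91+\delta},\varepsilon^{-43/18-\delta})$. We integrate over $\varepsilon$.

If $x\le\lambda^{91/96}$, set $\varepsilon_0=(\lambda/x^2)^{18/43}=y^{-36/43}$. Bound the probability by 1 for $\varepsilon\le\varepsilon_0$, and use the second estimate for larger $\varepsilon$. The integral is at most $C\varepsilon_0^{1-\delta}$.

If $x>\lambda^{91/96}$, use the first estimate for $\varepsilon\le x^{-36/91}$ and the second for larger $\varepsilon$. The integral is at most $C\lambda x^{-132/91+\delta}$. In this case $y\ge x^{43/91}$, so the error has the required form.

*Lower bound.* Let $r\le L$ be larger than a constant, and let $\varepsilon\le cr^{-3/4-\delta}$, so that $r\le\xi$. We first find large clusters by the usual second-moment argument, as in [22].

Take concentric rhombi of sides $r/4$, $r/2$ and $r$. Let $Z$ count the sites of the smallest one that are joined to the boundary of the middle one. Then $EZ\ge cr^2\pi(r)$. Two sites at distance $j$ are both counted with probability at most $C\pi(j)\pi(r)$. Hence $EZ^2\le r^{o(1)}(EZ)^2$, and $P(Z\ge EZ/2)\ge r^{-o(1)}$.

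An open circuit in the inner annulus joins all these sites, and by Harris's inequality it costs only a constant factor. An independent closed circuit in the outer annulus isolates their cluster. So, with probability at least $cr^{-\delta}$, the rhombus encloses a cluster of at least $s=cr^{91/48-\delta}$ sites.

There are $\lfloor L/r\rfloor^2$ disjoint rhombi of side $r$. Select one such cluster in each rhombus that encloses any. The number $n$ of selected clusters that trade is binomial, with mean $\bar n\ge c\lambda r^{-2-\delta}$. Thus $n\ge\max(1,\bar n/2)$ with probability at least $c\min(1,\bar n)$.

Given the clusters and the set of those that trade, $\Delta$ is a sum of fixed weights with independent signs. Its variance is at least $ns^2$. By Paley–Zygmund, $|\Delta|>s\sqrt n/2$ with probability at least $3/16$.

Put $g(r)=\max(r^{91/48},\lambda^{1/2}r^{43/48})$. Integrating over the allowed $\varepsilon$, we obtain

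$$P\big(|\Delta|>c\,r^{-2\delta}g(r)\big)\ge c\,r^{-3/4-2\delta}\min(1,\lambda r^{-2}).\tag{16}$$

Let $r_x\ge1$ solve $g(r_x)=x$. Then

$$r_x^{-3/4}\min(1,\lambda r_x^{-2})=\Phi(x),\qquad r_x\le\min(x^{48/91},y^{48/43}).$$

Choose $r=\lceil Cr_x^{1+3\delta}\rceil$. Since $g(r)\ge(r/r_x)^{43/48}x$, the threshold in (16) is at least $x$ for $\delta\le1/10$ and $C$ large. The restriction on $x$, with $\delta$ adjusted by a constant factor, ensures $r\le L$. The right side of (16) is at least $cy^{-O(\delta)}\Phi(x)$. ∎

The two branches of $\Phi$ give the following exponents $\mu$, defined as one plus the tail exponent of $R$.

| Regime | $\psi=1$ | $\psi=1/2$ |
|---|---|---|
| Single cluster, $x>\lambda^{91/96}$ | $223/91\simeq2.45$ | $355/91\simeq3.90$ |
| Many clusters, $x<\lambda^{91/96}$ | $79/43\simeq1.84$ | $115/43\simeq2.67$ |

The first row proves the tail exponents predicted in [4–6]. For fixed $a$, however, the crossover lies at $a^{91/96}L^{91/48}$. As $L$ grows, the whole range of Theorem 3 falls in the second row.

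## 3 Concluding Remarks

A sweep that ignores the price inherits its exponent from the percolation transition, and that exponent changes with the activity and the impact law. A sweep stopped by a least-squares estimate of the volatility takes its exponent from the identity (3). The result is $\mu=4$ on lattices of every dimension, on the complete graph of Cont and Bouchaud, and on arbitrary connected networks. The bounds are uniform in the number of traders, so the law survives in large markets.

The feedback (2) is a modelling hypothesis, and we have not tested it on data. It assumes that the market can find the connectivity that produces a given volatility. It also assumes that estimates use only the returns since the last revision, and that errors are measured on the volatility itself. These choices matter. With the unshrunk mean $F=m$, the volatility itself would be a martingale between the barriers, which points to a tail exponent of 1, as for rational bubbles [23].

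With fixed windows we have proved volatility clustering over $k^2$ steps, but no power-law decay of the correlations. Deriving that decay from the feedback alone remains open.
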